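\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Cone}{Cone}
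\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\len}{len}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{arenumerate}{\begin{enumerate}[label={\textup{(\arabic*)}}]}{\end{enumerate}}

\title[Cancellation of exceptional objects and curves of compact type]%
{Cancellation of exceptional objects\\[1ex] and the moduli space of curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

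\begin{abstract}
We prove that the derived categories of smooth curves of genus~$g\ge2$, as well as their augmentations, extend to a smooth and proper family of categories over the whole moduli space of curves of compact type with level~$\ell\ge3$ structure, over~$\ZZ[1/\ell]$. Alexeev and Kuznetsov constructed such an extension for augmentations, over a curve and across a single node. The main tool is a cancellation theorem: under a condition on Grothendieck groups, the orthogonal complement of an exceptional collection extends across a divisor whenever the ambient category does.

We also show that for even~$g$ neither family extends over the moduli stack of curves of compact type without level structure.
\end{abstract}

\maketitle

\section{Introduction}

Let~$B$ be a regular scheme and let~$U\subset B$ be the complement of a divisor. A {\sf model} of a smooth and proper $U$-linear category~$\cA$ is a smooth and proper $B$-linear category~$\cD$ with an equivalence
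\begin{equation*}
\cD_U\simeq\cA.
\end{equation*}
If~$\cC\to B$ is a family of nodal curves that is smooth exactly over~$U$, the category~$\Db(\cC)$ is not smooth over~$B$. One can still ask whether~$\Db(\cC_U)$, or a category close to it, has a model.

When~$B$ is a curve, the categorical absorption of Kuznetsov and Shinder provides a model of~$\Db(\cC_U)$ if the nodes come from rational tails, see~\cite[Theorem~1.5 and Proposition~6.15]{KS24}. Alexeev and Kuznetsov~\cite[Theorem~5.11]{AK} treated the smoothing of a $1$-nodal curve~$C_1\cup C_2$ with components of arbitrary genus. They replace the derived category of a smooth fiber~$C$ by its {\sf augmentation}
\begin{equation*}
\Db(\cO,C)=\langle\cE,\Db(C)\rangle,
\end{equation*}
where~$\cE$ is an exceptional object glued along~$\cO_C$, and construct a model of the family of augmentations. They expect an analogous result for more complicated degenerations of compact type.

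In this paper we construct models for all dual trees at once, globally over the moduli space, both with and without the augmentation.

\subsection{The moduli space of curves of compact type}

Let~$M_g^\ct[\ell]$ be the moduli space of stable curves of compact type and genus~$g\ge2$ with a level~$\ell\ge3$ structure. It is a smooth scheme of relative dimension~$3g-3$ over~$\ZZ[1/\ell]$ and a finite \'etale cover of the moduli stack~$\cM_g^\ct$. Our main results are the following.
\begin{itemize}
\item
There is a smooth and proper category over~$M_g^\ct[\ell]$ whose restriction to the locus of smooth curves is the derived category of the universal curve. There is another one whose restriction is the family of augmentations. See Theorem~\ref{thm:main} and Corollary~\ref{cor:level}.
\item
If~$g$ is even, neither family extends to a smooth and proper family over the stack~$\cM_g^\ct$, over any field of characteristic different from~$2$. See Theorem~\ref{thm:obstruction}.
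\end{itemize}
Theorem~\ref{thm:main} applies to any compact type family with regular base and total space whose nodes are suitably ordered (Definition~\ref{def:ordered}). There is no restriction on the dimension of the base or on its residue fields, and the families of~\cite[Theorem~5.11]{AK} are a special case.

Two things are not achieved here. First, our models depend on choices, and we give no description of their boundary fibers comparable to the reduced ideal point gluing of~\cite{AK}. Second, we do not know whether the level structure can be dropped when~$g$ is odd.

\subsection{Absorption of several nodes}

The model of~\cite{AK} is the orthogonal complement of an exceptional object supported on the central fiber. With several nodes, the corresponding objects of the augmentation are in general not semiorthogonal in any order. In Section~\ref{sec:absorption} we correct this by adding two exceptional objects for each node. This gives a model of a category of the form
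\begin{equation*}
\langle\Db(\cC_U),X_1,\dots,X_m\rangle,
\end{equation*}
see Theorem~\ref{thm:stable}. The objects~$X_i$ are exceptional over~$U$, but their extensions to the model need not be, so one cannot pass to their orthogonal complement over~$B$.

\subsection{Cancellation}

In Section~\ref{sec:cancellation} we show that such objects can be removed nevertheless (Theorem~\ref{thm:cancellation}). This part does not involve curves. Let~$X$ be an object which is exceptional over~$U$. Its derived endomorphisms modulo scalars form a complex supported on~$B\setminus U$. We modify the category along~$B\setminus U$ so as to kill first the class of this complex in the Grothendieck group (Proposition~\ref{prop:class}), and then the complex itself (Proposition~\ref{prop:exceptional}).

The last step generalizes the exotic exceptional object of~\cite[Theorem~4.5 and Remark~4.6]{AK}. Our modifications are given by tensor algebras of nilpotent bimodules; they are close to the twisted tensor products that Orlov~\cite{O23} uses to build smooth algebras with prescribed Euler forms. To pass from classes to objects we use Thomason's theorem on dense subcategories~\cite{Th97}. Efimov~\cite{Ef} uses the same theorem to obtain finite cell presentations of dg categories.

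We write~$\Db(X)$ for the bounded derived category of coherent sheaves and use it only for regular~$X$, so all its objects are perfect. Pullbacks, pushforwards and tensor products are derived. The left and right adjoints of a functor~$\Phi$ are~$\Phi^*$ and~$\Phi^!$, and~$\Fib=\Cone[-1]$.

\section{Generalities about linear categories}
\label{sec:generalities}

Throughout, $B$ is a connected regular separated noetherian scheme, $\Delta\subset B$ is a nonempty effective Cartier divisor, and~$U=B\setminus\Delta$.

\subsection{Smooth and proper categories}

We work with $B$-linear categories in the sense of~\cite{Per19}, i.e., small idempotent complete stable $\infty$-categories with an action of~$\Db(B)$. All functors are exact and $B$-linear. We denote by~$\cH(F,F')$ the mapping complex relative to~$B$. A category is {\sf proper} if all these complexes lie in~$\Db(B)$. An object~$X$ is {\sf exceptional} if~$\cH(X,X)\cong\cO_B$. Exceptional objects~$X_1,\dots,X_m$ form an exceptional collection if~$\cH(X_j,X_i)=0$ for~$j>i$.

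We call a functor between proper categories {\sf finite} if it lies in the thick subcategory generated by the functors~$F'\otimes\cH(F,-)$, i.e., if it is given by a perfect bimodule. Finiteness is preserved by postcomposition with any functor, and by precomposition with a functor that has a left adjoint. A proper category is {\sf smooth} if its identity functor is finite.

The following facts are standard, see~\cite[\S4]{Per19}. Smooth and proper categories are closed under base change, tensor products, passage to semiorthogonal components, and gluing along a functor. They have relative Serre functors~$\bS$, and every functor between them has both adjoints. In particular, any functor from such a category to~$\Db(B)$ is corepresentable, i.e., has the form~$\cH(F,-)$.

An object is {\sf torsion} if its restriction to~$U$ is zero. Let~$\fm$ be the Grothendieck group of torsion objects of~$\Db(B)$. It is a $\rK_0(B)$-module. For a torsion object~$T$ of a proper category we put
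\begin{equation*}
\chi(F,T)\coloneqq[\cH(F,T)]\in\fm.
\end{equation*}
Recall that classes of rank zero in~$\rK_0(B)$ are nilpotent, so classes of rank one are invertible.

\begin{definition}
\label{def:unimodular}
A collection of objects~$X_0,\dots,X_m$ is {\sf unimodular} if every element of~$\fm^{m+1}$ has the form~$(\chi(X_0,T),\dots,\chi(X_m,T))$ for a torsion object~$T$.
\end{definition}

\subsection{Adjoining a morphism}

Given functors~$\alpha,\gamma\colon\cD\to\cV$, we denote by~$\cD\langle\alpha\to\gamma\rangle$ the category of pairs~$(F,\beta)$, where~$F\in\cD$ and~$\beta\colon\alpha F\to\gamma F$. This is the lax equalizer of~\cite[\S II.1]{NS18}. Its mapping complexes are
\begin{equation}
\label{eq:hom}
\cH\big((F,\beta),(F',\beta')\big)\cong
\Fib\Big(\cH(F,F')\xrightarrow{\ \xi\,\mapsto\,\beta'\circ\alpha(\xi)-\gamma(\xi)\circ\beta\ }\cH(\alpha F,\gamma F')\Big).
\end{equation}
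The forgetful functor~$\pi(F,\beta)=F$ is conservative and essentially surjective.

\begin{lemma}
\label{lem:adjoin}
Let~$\cD$ and~$\cV$ be smooth and proper and put~$N=\alpha^!\circ\gamma$. If~$N\circ N=0$, then~$\cD\langle\alpha\to\gamma\rangle$ is smooth and proper, and there is a distinguished triangle of functors
\begin{equation}
\label{eq:unit}
\id\to\pi^!\pi\to\pi^!N\pi.
\end{equation}
If, moreover, $N_U=0$, then~$\pi$ is an equivalence over~$U$.
\end{lemma}

\begin{proof}
By adjunction the category is equivalent to~$\cD\langle\id\to N\rangle$. Properness and the last assertion follow from~\eqref{eq:hom}. The same formula shows that~$\pi$ has the right adjoint
\begin{equation*}
\pi^!F=(F\oplus NF,\beta),
\end{equation*}
where~$\beta$ is the projection onto~$NF=N(F\oplus NF)$. Dually, the presentation~$\cD\langle N^*\to\id\rangle$ gives a left adjoint.

Let~$R=\Cone(\id\to\pi^!\pi)$. Then~$\pi R\cong N\pi$. Hence~$\pi RR=0$, so~$RR=0$ and~$R\cong\pi^!\pi R\cong\pi^!N\pi$. This proves~\eqref{eq:unit}. The last two terms of~\eqref{eq:unit} are finite because~$\id_\cD$ is. Therefore, the first term is finite.
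\end{proof}

\subsection{Augmentations}

Let~$G$ be an object of a proper category~$\cT$. The {\sf augmentation}~$\cT[G]$ is the category of triples~$(V,F,\phi)$ with~$V\in\Db(B)$, $F\in\cT$, and~$\phi\colon V\to\cH(G,F)$. It is a gluing of~$\Db(B)$ and~$\cT$ in the sense of~\cite{KL15}. For a curve over a field, $\Db(C)[\cO_C]$ is the category~$\Db(\cO,C)$ of~\cite{AK}. Formula~\eqref{eq:hom} gives
\begin{equation}
\label{eq:hom-aug}
\begin{aligned}
\cH\big((V,F,\phi),(V',F',\phi')\big)
&\cong\Fib\big(\cH(F,F')\oplus(V^\vee\otimes V')\to V^\vee\otimes\cH(G,F')\big)\\
&\cong\Fib\big(\cH(F,F')\to V^\vee\otimes\Cone(\phi')\big).
\end{aligned}
\end{equation}
The forgetful functor~$\pi\colon\cT[G]\to\cT$ has fully faithful adjoints
\begin{equation*}
\pi^*F=(0,F,0)\qquad\text{and}\qquad\pi^!F=(\cH(G,F),F,\id).
\end{equation*}
We identify~$\cT$ with a subcategory of~$\cT[G]$ by means of~$\pi^*$. The object~$X=(\cO_B,G,\id_G)$ corepresents the functor~$(V,F,\phi)\mapsto V$. Hence it is exceptional and~$X^\perp=\cT$.

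If~$\cT$ is obtained from~$\cT_0$ by~$m$ successive augmentations, we thus have a semiorthogonal decomposition
\begin{equation}
\label{eq:sod}
\cT=\langle\cT_0,X_1,\dots,X_m\rangle.
\end{equation}
For the forgetful functor~$\pi\colon\cT\to\cT_0$, the cone of~$\pi^*\pi\to\id$ is an iterated extension of functors of the form~$F\otimes\cH(X_i,-)$.

\section{Absorption of several nodes}
\label{sec:absorption}

In this section we construct a model of an iterated augmentation for the following class of families.

\begin{definition}
\label{def:ordered}
An {\sf ordered compact type family} is a flat projective family~$f\colon\cC\to B$ of connected nodal curves with~$\cC$ regular, together with regular divisors~$\Delta_1,\dots,\Delta_n\subset B$, not necessarily distinct, and decompositions
\begin{equation*}
f^*\Delta_k=\Sigma_k+\Sigma'_k
\end{equation*}
into effective divisors flat over~$\Delta_k$, such that
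\begin{arenumerate}
\item
the scheme~$\Sigma_k\cap\Sigma'_k$ is the image of a section~$x_k\colon\Delta_k\to\cC$, and every node of a fiber lies on one of these sections;
\item
for~$j<k$ the divisor~$\Sigma_j$ is disjoint from~$\Sigma_k$ or from~$\Sigma'_k$.
\end{arenumerate}
For such a family we take~$\Delta=\sum\Delta_k$.
\end{definition}

\begin{example}
Let~$B$ be a curve and let~$\cC$ be regular. Assume that the singular fibers are of compact type and their components are geometrically irreducible. Choose one component in each singular fiber, let the~$\Sigma_k$ be the sides of the nodes that do not contain the chosen components, and order them by the number of components. This gives an ordered family. The situation of~\cite[Theorem~5.11]{AK} is the case~$n=1$.
\end{example}

We fix an ordered family and denote by~$\sigma_k\colon\Db(\Delta_k)\to\Db(\cC)$ the pullback to~$\Sigma_k$ followed by the pushforward to~$\cC$.

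\begin{lemma}
\label{lem:kernels}
Every endofunctor of~$\Db(\cC)$ is given by a bounded coherent kernel on~$\cC\times_B\cC$. Every functor from~$\Db(\cC)$ or~$\Db(\Delta_k)$ to~$\Db(B)$ is corepresentable. Every functor from~$\Db(\Delta_k)$ to a proper category has both adjoints.
\end{lemma}

\begin{proof}
Let~$Y\in\{\cC,\Delta_k\}$ and~$Y'\in\{\cC,B\}$. By~\cite[Theorem~1.2]{BFN} a functor~$\Db(Y)\to\Db(Y')$ has a quasicoherent kernel on~$Y\times_BY'$. Locally on~$B$ embed~$Y$ into~$\PP^r_B$. The images of the sheaves~$\cO_Y(i)$ are perfect, so Beilinson's resolution shows that the pushforward of the kernel to~$\PP^r_{Y'}$ is perfect. Thus, the kernel is bounded coherent. If~$Y'=B$, it is perfect because~$Y$ is regular, and its dual corepresents the functor. For a functor~$\Phi$ from~$\Db(\Delta_k)$ to a proper category, apply this to~$V\mapsto\cH(F,\Phi(V))$ and~$V\mapsto\cH(\Phi(V^\vee),F)$.
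\end{proof}

\subsection{A semiorthogonal collection}

The next lemma is a relative form of the absorbing object used in~\cite[\S5]{AK}.

\begin{lemma}
\label{lem:one-node}
Let~$\cT$ be an iterated augmentation of~$\Db(\cC)$. The functor
\begin{equation*}
\bP\colon\Db(\Delta_k)\to\cT[\cO_\cC],\qquad V\mapsto(V,\sigma_kV,\phi_V),
\end{equation*}
is fully faithful. Here the first entry is pushed forward to~$B$, and~$\phi_V\colon V\to f_*\sigma_kV$ is the unit of adjunction.
\end{lemma}

\begin{proof}
Locally on~$B$ the source is generated by~$\cO_{\Delta_k}$. So it is enough to check that the object~$P=\bP(\cO_{\Delta_k})$ satisfies~$\cH(P,P)\cong\cO_{\Delta_k}$. It is the cone of the natural map
\begin{equation*}
G_1=(\cO_B(-\Delta_k),\cO_\cC(-\Sigma_k))\to G_0=(\cO_B,\cO_\cC),
\end{equation*}
where the structure maps are the obvious inclusions. We have~$\cH(G_0,P)\cong\cO_{\Delta_k}$, and~\eqref{eq:hom-aug} gives
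\begin{equation*}
\cH(G_1,P)\cong\Fib\Big(f_*\cO_{\Sigma_k}(\Sigma_k)\oplus\cO_{\Delta_k}(\Delta_k)\to f_*\cO_{\Sigma_k}(\Sigma_k+\Sigma'_k)\Big).
\end{equation*}
The cone of the first component of this map is~$x_k^*\cO_\cC(\Sigma_k+\Sigma'_k)\cong\cO_{\Delta_k}(\Delta_k)$, and the second summand maps isomorphically onto it. Hence~$\cH(G_1,P)=0$.
\end{proof}

\begin{proposition}
\label{prop:collection}
For each~$k\le n$ there is a category~$\cT_k$, obtained from~$\Db(\cC)$ by~$2k$ augmentations, and there are fully faithful functors~$\bP_j\colon\Db(\Delta_j)\to\cT_k$, $1\le j\le k$, with the following properties, where~$\pi\colon\cT_k\to\Db(\cC)$ is the forgetful functor:
\begin{arenumerate}
\item\label{it:so}
$\cH(\bP_jV,\bP_iV')=0$ for~$j>i$;
\item\label{it:supp}
the objects~$\pi\bP_jV$ are supported on~$\Sigma_1\cup\dots\cup\Sigma_j$;
\item\label{it:compare}
there is a morphism~$\pi\bP_j\to\sigma_j$ whose cone factors through~$\Db(B)$.
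\end{arenumerate}
\end{proposition}

\begin{proof}
We use induction on~$k$. Let~$\cT=\cT_{k-1}$ and let~$\cP\subset\cT$ be generated by the images of~$\bP_1,\dots,\bP_{k-1}$. It is admissible by Lemma~\ref{lem:kernels}.

First, we project~$\cO_{\Sigma_k}$ to~${}^\perp\cP$. Let~$\Sigma^\inn$ be the union of those~$\Sigma_j$, $j<k$, that are disjoint from~$\Sigma'_k$. Let~$\Sigma^\out$ be the union of the others; it is disjoint from~$\Sigma_k$. The intersection~$\Sigma^\inn\cap\Sigma^\out$ does not meet~$f^{-1}(\Delta_k)$, so it is empty over an open neighborhood~$B^\circ$ of~$\Delta_k$. We work over~$B^\circ$ for the moment.

By~\ref{it:supp}, the functor~$\pi\vert_\cP$ splits as~$\pi^\inn\oplus\pi^\out$ according to supports. The functor~$f_*\pi\vert_\cP$ is corepresentable since~$\cP$ is admissible. Hence its summand~$f_*\pi^\inn$ is corepresented by an object~$M\in\cP$, with a universal section~$u\colon\cO\to f_*\pi^\inn M$. Near~$\Sigma^\inn$ the divisor~$\Sigma_k$ coincides with~$f^*\Delta_k$, and near~$\Sigma^\out$ it is empty. Therefore, for~$P\in\cP$ we have
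\begin{equation*}
\cH(\cO_{\Sigma_k},P)\cong\cO_{\Delta_k}^\vee\otimes f_*\pi^\inn P\cong\cH(M\otimes\cO_{\Delta_k},P).
\end{equation*}
This isomorphism is induced by the morphism~$v\colon\cO_{\Sigma_k}\to M\otimes\cO_{\Delta_k}$ that corresponds to the map~$\id\otimes u\colon\cO_{\Delta_k}^\vee\to\cH(\cO_{\Sigma_k},M)$. Thus
\begin{equation}
\label{eq:fib-v}
\Fib(v)\in{}^\perp\cP.
\end{equation}

Next, let~$\cT'=\cT[\cO_\cC]$, let~$\bP$ be the functor of Lemma~\ref{lem:one-node}, and consider the following object of~$\cT'_{B^\circ}$:
\begin{equation*}
M'=(\cO\oplus f_*\pi^\out M,\ M,\ u\oplus\id).
\end{equation*}
By the second line of~\eqref{eq:hom-aug},
\begin{equation}
\label{eq:adherent}
\cH(\bP\cO_{\Delta_k},M')\cong\cO_{\Delta_k}^\vee\otimes\Fib\big(f_*\pi^\inn M\to\Cone(u)\big)\cong\cO_{\Delta_k}^\vee,
\end{equation}
and the forgetful map from this complex to~$\cH(\cO_{\Sigma_k},M)$ is~$\id\otimes u$.

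The object~$M'$ extends to~$B$. Indeed, $\cT'_{B^\circ}$ is the idempotent completion of a Verdier quotient of~$\cT'$, so the objects that extend form a triangulated subcategory. This subcategory contains all the components of~\eqref{eq:sod}, because coherent sheaves extend. We fix an extension.

Finally, put~$\cT_k=\cT'[M']$, let~$X$ be the new exceptional object, and let~$\rho\colon\cT_k\to\cT$ be the forgetful functor. Replace~$\bP_j$ by~$\rho^!\bP_j$ for~$j<k$, and define~$\bP_k$ as the right mutation of~$\bP$ through~$X$:
\begin{equation*}
\bP_kV=\Fib\big(\bP V\to X\otimes\cH(\bP V,M')^\vee\big).
\end{equation*}
This functor is fully faithful because~$\bP$ takes values in~$\cT'=X^\perp$. Property~\ref{it:compare} is clear. By~\eqref{eq:adherent} we have~$\rho\bP_k\cO_{\Delta_k}\cong\Fib(v)$. This implies~\ref{it:supp}, and together with~\eqref{eq:fib-v} it implies~\ref{it:so}; both properties are local on~$B$, so they need only be checked for~$V=\cO_{\Delta_k}$.
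\end{proof}

\subsection{The orthogonal complement}

Let~$\cT=\cT_n$ and~$m=2n$. Let~$\cP\subset\cT$ be the admissible subcategory generated by the images of all the~$\bP_k$, and let~$\Pi\colon\cT\to\cP^\perp\subset\cT$ be the projection with kernel~$\cP$.

\begin{theorem}
\label{thm:stable}
The category~$\cP^\perp$ is a model of~$\cT_U=\langle\Db(\cC_U),X_1,\dots,X_m\rangle$.
\end{theorem}

\begin{proof}
The category is proper and~$\cP_U=0$, so we only have to prove smoothness. Let~$\cK$ be the kernel of the endofunctor~$\pi\Pi\pi^*$ of~$\Db(\cC)$. We claim that~$\cK$ is perfect.

Put~$R=\Cone(\pi^*\pi\to\id_\cT)$. Since~$\Pi\bP_k=0$, we have~$\Pi\pi^*\pi\bP_k\cong\Pi R\bP_k[-1]$. By Proposition~\ref{prop:collection}\ref{it:compare} it follows that~$\pi\Pi\pi^*\sigma_k$ is an iterated extension of functors that factor through~$\Db(B)$. By Lemma~\ref{lem:kernels} its kernel on~$\Delta_k\times_B\cC$ is perfect.

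Let~$b$ be a geometric point of~$B$ and let~$\Phi_b$ be the functor on the fiber~$\cC_b$ with kernel~$\cK\vert_{\cC_b\times\cC_b}$. We check that~$\Phi_b(\cO_y)$ is perfect for every closed point~$y\in\cC_b$. If~$y$ is a smooth point, this holds because~$\cK$ is bounded coherent and~$\cC\times_B\cC$ is regular along the image of~$\{y\}\times\cC_b$. Let~$y=x_k(b)$ and let~$\Sigma$ be the fiber of~$\Sigma_k$ over~$b$. By the previous paragraph and base change, $\Phi_b(\cO_\Sigma)$ is perfect. The point~$y$ is smooth on~$\Sigma$, and~$\cO_\Sigma(-y)\cong\cO_\Sigma(D_1-D_2)$ for very ample divisors~$D_i$ that avoid the nodes of~$\cC_b$. Hence~$\cO_y$ lies in the triangulated category generated by~$\cO_\Sigma$ and the structure sheaves of smooth points, and~$\Phi_b(\cO_y)$ is perfect.

Thus, all derived fibers of~$\cK$ are bounded, and the claim follows. Perfect complexes on~$\cC\times_B\cC$ are generated by external tensor products~\cite{BFN}, so the functor~$\pi\Pi\pi^*$ is finite. Now~$\Pi$ is an iterated extension of
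\begin{equation*}
\pi^*(\pi\Pi\pi^*)\pi,\qquad(R\Pi\pi^*)\pi,\qquad\text{and}\qquad\Pi R.
\end{equation*}
All three are finite (for the second we use Lemma~\ref{lem:kernels}). The embedding of~$\cP^\perp$ has a left adjoint, so the identity functor of~$\cP^\perp$ is finite as well.
\end{proof}

The following lemma verifies the hypothesis of the cancellation theorem. The family~$\cC/B$ need not have a section; the sections~$x_k$ over the boundary suffice.

\begin{lemma}
\label{lem:unimodular}
Put~$X_0=\cO_\cC$. The collection~$\Pi X_0,\Pi X_1,\dots,\Pi X_m$ in~$\cP^\perp$ is unimodular.
\end{lemma}

\begin{proof}
The vectors realized by torsion objects form a subgroup of~$\fm^{m+1}$. The group~$\fm$ is generated by the classes~$[\cO_Z]$ of integral closed subschemes~$Z\subset\Delta$. Fix such a~$Z$, say~$Z\subset\Delta_k$. For a complex supported on~$Z$, let~$\len$ be the alternating sum of the lengths of its cohomology sheaves at the generic point of~$Z$. Put
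\begin{equation*}
T_0=x_{k*}\cO_Z,\qquad T_i=X_i\otimes\cO_Z\quad(1\le i\le m).
\end{equation*}
By noetherian induction it is enough to show that the matrix with entries~$\len\cH(X_j,\Pi T_i)$ is invertible over~$\ZZ$. The matrix with entries~$\len\cH(X_j,T_i)$ is unitriangular by~\eqref{eq:sod}. We show that the two matrices are equal.

Let~$P_l=\bP_l\cO_{\Delta_l}$. The complex~$\cH(P_l,T_i)$ is the tensor product of~$\cO_Z$ with a perfect complex of rank zero. For~$i\ge1$ this is because~$P_l$ is torsion. For~$i=0$ we also use that~$\cH(P_l,-)$ is corepresented on~$\Db(\cC)$ by a perfect complex, which vanishes over~$U$. Hence~$\len\cH(P_l,T_i)=0$.

Fix~$i$. The object~$T'=\Fib(T_i\to\Pi T_i)\in\cP$ is an iterated extension of objects~$\bP_lV_l$, with~$V_l$ supported on~$Z$, and~$\cH(P_l,T')\cong\cH(P_l,T_i)$. By d\'evissage at the generic point of~$Z$, the number~$\len\cH(F,\bP_lV_l)$ is a multiple of~$\len V_l$ for any~$F$. Descending induction on~$l$ and semiorthogonality now give
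\begin{equation*}
\len V_l=\len\cH(P_l,T')=0.
\end{equation*}
Therefore, $\len\cH(X_j,T')=0$ for all~$j$.
\end{proof}

\section{Cancellation of exceptional objects}
\label{sec:cancellation}

The goal of this section is the following general result.

\begin{theorem}
\label{thm:cancellation}
Let~$\cD$ be smooth and proper over~$B$. Let~$X_0,X_1,\dots,X_m$ be a unimodular collection in~$\cD$ such that~$X_1,\dots,X_m$ restrict to an exceptional collection over~$U$. Then the category
\begin{equation*}
\cA=\langle X_1\vert_U,\dots,X_m\vert_U\rangle^\perp\subset\cD_U
\end{equation*}
has a model~$\cD'$, and the embedding of~$\cA$ extends to a functor~$\cD'\to\cD$.
\end{theorem}

To apply Lemma~\ref{lem:adjoin} repeatedly we need a supply of mutually orthogonal objects. We start by constructing one.

\subsection{Reserves}

\begin{definition}
\label{def:reserve}
A {\sf reserve} in a smooth and proper category is an infinite sequence of objects~$Q_a$ such that
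\begin{arenumerate}
\item\label{it:r1}
$\cH(Q_a,Q_b)=0$ for~$a\ne b$, and~$\cH(Q_a,Q_a)\cong E^{\oplus d_a}$, where~$E\in\Db(B)$ has support~$\Delta$ and the~$d_a$ are distinct primes;
\item\label{it:r2}
for every object~$F$ we have~$\cH(Q_a,F)=0$ if and only if~$\cH(F,Q_a)=0$;
\item\label{it:r3}
each~$Q_a$ has the form~$F\oplus F[1]$.
\end{arenumerate}
An object is {\sf small} if it is orthogonal to all but finitely many~$Q_a$. A small torsion object is {\sf null} if its class in the Grothendieck group of small torsion objects is zero.
\end{definition}

Small objects form a thick $B$-linear subcategory, and all the~$Q_a$ are null. We will freely discard finitely many members of a reserve.

\begin{proposition}
\label{prop:reserve}
There is a smooth and proper category~$\cB$ with a reserve and with small objects whose restrictions to~$U$ form a full exceptional collection in~$\cB_U$.
\end{proposition}

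\begin{proof}
Let~$\cB_1$ be the category of diagrams in~$\Db(B)$ consisting of morphisms
\begin{equation*}
V_1\xrightarrow{\ u_1\ }V_2\xrightarrow{\ u_2\ }V_3,\qquad
e\colon V_1\otimes\cO_\Delta\to V_2\otimes\cO_\Delta,\qquad
\phi\colon\Fib(e)\to V_3.
\end{equation*}
It is an iterated gluing of three copies of~$\Db(B)$, hence smooth and proper. Let~$A_1,A_2,A_3$ corepresent the functors~$\Fib(u_1)$, $\Fib(u_2)$, $\Cone(\phi)$. Over~$U$ we obtain the representations of the quiver~$\bullet\to\bullet\to\bullet$, and the~$A_i$ become the simple representations. So they form a full exceptional collection over~$U$.

Let~$V=\cO_\Delta\oplus\cO_\Delta[-1]$. The sheaf~$\cO_\Delta$ is a direct summand of~$\cO_\Delta\otimes\cO_\Delta$, hence of~$V\otimes\cO_\Delta$. If~$e$ is the projector onto the complementary summand, then~$\Fib(e)\cong V$. Take~$V_1=V_2=V_3=V$ and~$u_1=u_2=\id$, and let~$\phi$ be this isomorphism. We obtain an object~$Q\in\cB_1$ such that~$\cH(A_i,Q)=0$ for all~$i$ and~$\cH(Q,Q)$ has support~$\Delta$.

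Next, define monic polynomials in~$\ZZ[z]$ by~$p_1=z^2$ and~$p_{a+1}=1+z^{e_a}p_1\cdots p_a$, choosing the exponents~$e_a>0$ so that the degrees~$d_a=\deg p_a$ are prime. Their zero loci~$D_a\subset\PP^1_B$ are pairwise disjoint, and~$\cH(\cO_{D_a},\cO_{D_a})\cong(\cO_B\oplus\cO_B[-1])^{\oplus d_a}$. Hence the objects~$Q'_a=Q\boxtimes\cO_{D_a}$ of~$\cB_2=\cB_1\otimes\Db(\PP^1_B)$ satisfy~\ref{it:r1}. The six objects~$A_i\boxtimes\cO$ and~$A_i\boxtimes\cO(1)$ are left orthogonal to all the~$Q'_a$ and form a full exceptional collection over~$U$.

Finally, let~$\bS$ be the Serre functor of~$\cB_2$, and let~$\cB$ be the gluing of two copies of~$\cB_2$ whose objects are
\begin{equation*}
F=(F_1,\ F_2,\ u\colon F_1\to F_2,\ w\colon\bS^{-1}F_1\to F_2).
\end{equation*}
Put~$Q''_a=(Q'_a,Q'_a,\id,0)$. Formula~\eqref{eq:hom} and Serre duality give
\begin{align*}
\cH(F,Q''_a)&\cong\cH(\Cone(w),Q'_a),\\
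\cH(Q''_a,F)&\cong\cH(\bS^{-1}Q'_a,\Fib(w))\cong\cH(\Cone(w),Q'_a)^\vee[-1].
\end{align*}
Thus, the~$Q''_a$ satisfy~\ref{it:r2}. They satisfy~\ref{it:r1} because
\begin{equation*}
\cH(Q''_b,Q''_a)\cong\cH(Q'_b,Q'_a)\oplus\cH(Q'_a,Q'_b)^\vee[-1].
\end{equation*}
Hence~$Q_a=Q''_a\oplus Q''_a[1]$ is a reserve. As~$A$ runs over the six objects above, the objects~$(\bS A,0,0,0)$ and~$(0,A,0,0)$ are small and form a full exceptional collection over~$U$.
\end{proof}

\subsection{Modifications}

In the rest of this section, up to the proof of Theorem~\ref{thm:cancellation}, $\cD$ is a smooth and proper category with a reserve.

\begin{definition}
An {\sf elementary modification} of~$\cD$ is a category~$\cD\langle\alpha\to\gamma\rangle$ as in Lemma~\ref{lem:adjoin} such that~$N\circ N=0$, $N_U=0$, and~$NQ_a=N^*Q_a=0$ for all but finitely many~$a$.
\end{definition}

For these~$a$, formula~\eqref{eq:hom} gives~$\pi^*Q_a\cong(Q_a,0)\cong\pi^!Q_a$, so these objects form a reserve in the new category. We can therefore iterate the construction. A {\sf modification}~$\pi\colon\cD'\to\cD$ is a finite composition of elementary ones. It is an equivalence over~$U$, and~$\cD'$ is smooth and proper.

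An object~$F'\in\cD'$ is small if and only if~$\pi F'$ is, and the functors~$\pi^*$, $\pi^!$, $N$ preserve small objects and torsion objects. By~\eqref{eq:unit} it follows that
\begin{equation}
\label{eq:null}
\text{if~$\pi F'$ is null, then~$F'$ is null.}
\end{equation}

\begin{example}
\label{ex:arrow}
Let~$A$ be small, let~$Q$ be null, and assume~$\cH(A,Q)=0$. Then
\begin{equation*}
\cD\{A,Q\}\coloneqq\cD\big\langle\cH(A,-)\to\cH(Q,-)\big\rangle
\end{equation*}
is an elementary modification, with~$N=\bS A\otimes\cH(Q,-)$. We denote by~$\widetilde A$ the object that corepresents the functor~$(F,\beta)\mapsto\Fib(\beta)$. Comparing the corepresented functors, we get distinguished triangles
\begin{equation}
\label{eq:arrow}
\pi^*Q\to\pi^*A\to\widetilde A,\qquad\qquad
\pi^*Q\otimes\cH(A,F)\to\pi^*F\to(F,0).
\end{equation}
The first terms of both are null.
\end{example}

The next proposition realizes any torsion object with trivial class as a value of a functor, without disturbing a given small object.

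\begin{proposition}
\label{prop:realize}
Let~$S\in\cD$ be small. Let~$\cV$ be smooth and proper, let~$\cJ\subset\cV$ be a thick $B$-linear subcategory of torsion objects, and let~$J\in\cJ$ have class zero in~$\rK_0(\cJ)$. Then there are a modification~$\pi\colon\cD'\to\cD$, a null object~$T\in\cD'$, and a functor~$\Phi\colon\cD'\to\cJ$ with
\begin{equation*}
\Phi(T)\cong J.
\end{equation*}
Moreover, there is a finite set of indices~$I$ such that
\begin{arenumerate}
\item\label{it:shape}
$\pi T\cong\bigoplus_{a\in I}Q_a$, and~$\Phi$ is an iterated extension of functors~$V\otimes\cH(Q_a,\pi(-))$ with~$a\in I$ and~$V\in\cJ$;
\item\label{it:untouched}
the subcategory~$\cD_I\coloneqq\{Q_a\}_{a\in I}^\perp$ contains~$S$, and for~$F\in\cD_I$ we have~$\pi^*F\cong\pi^!F$ and~$\pi\pi^*F\cong F$.
\end{arenumerate}
\end{proposition}

\begin{proof}
We use two results of Thomason~\cite[Theorems~2.1 and~3.15]{Th97}. First, a dense triangulated subcategory contains every object whose class in the Grothendieck group of the ambient category is zero. Second, the thick tensor ideal generated by a perfect complex contains every perfect complex with the same support.

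By the second result, the thick tensor ideal generated by~$E$ contains all the sheaves~$\cO_{r\Delta}$. Any~$V\in\cJ$ is a direct summand of~$V\otimes\cO_{r\Delta}$ for~$r\gg0$, because the map~$V(-r\Delta)\to V$ is zero. Hence the objects~$V\otimes E$ generate a dense triangulated subcategory of~$\cJ$. By the first result, $J$ is an iterated extension of such objects.

For any~$a\ne b$ there are positive integers~$r,s$ with~$rd_a=sd_b+1$. So~$V\otimes E$ is the fiber of a map~$V^{\oplus r}\otimes E^{\oplus d_a}\to V^{\oplus s}\otimes E^{\oplus d_b}$. Using a new pair of indices for each term of the extension, we obtain objects~$J_0=0,J_1,\dots,J_p=J$ with
\begin{equation*}
J_i=\Fib\big(\beta_i\colon J_{i-1}\to V_i\otimes\cH(Q_{a_i},Q_{a_i})\big).
\end{equation*}
Here~$V_i\in\cJ$, and the indices~$a_i$ are distinct and so large that~$Q_{a_i}$ is orthogonal to~$S$. Let~$I=\{a_1,\dots,a_p\}$.

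Start with~$\cD^{(0)}=\cD$, $\Phi_0=0$, and~$T_0=\bigoplus_{a\in I}Q_a$. Writing~$\pi$ for all forgetful functors to~$\cD$, we put~$\gamma_i=V_i\otimes\cH(Q_{a_i},\pi(-))$ and define inductively
\begin{equation*}
\cD^{(i)}=\cD^{(i-1)}\langle\Phi_{i-1}\to\gamma_i\rangle,\qquad
\Phi_i(F,\beta)=\Fib(\beta),\qquad
T_i=(T_{i-1},\beta_i).
\end{equation*}
Then~$\Phi_i(T_i)\cong J_i$. If~$F\in\cD$ is orthogonal to~$Q_{a_1},\dots,Q_{a_i}$, the functors~$\Phi_j$ and~$\gamma_j$ with~$j\le i$ vanish on its lifts. By~\eqref{eq:hom}, its unique lift to~$\cD^{(i)}$ is then both~$\pi^*F$ and~$\pi^!F$. This proves~\ref{it:untouched}.

It also shows that~$\Phi_{i-1}\pi^*Q_{a_i}=0$. Therefore,
\begin{equation*}
\gamma_i\circ\Phi_{i-1}^!\cong V_i\otimes\cH(\Phi_{i-1}\pi^*Q_{a_i},-)=0.
\end{equation*}
Both~$\Phi_{i-1}$ and~$\gamma_i$ vanish over~$U$ and kill~$Q_a$ for~$a\notin I$. Hence each step is an elementary modification. We take~$\cD'=\cD^{(p)}$, $\Phi=\Phi_p$, and~$T=T_p$. The object~$T$ is null by~\eqref{eq:null}.
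\end{proof}

By~\ref{it:untouched} we may regard~$\cD_I$ as a full subcategory of~$\cD'$. It is orthogonal to~$T$ on both sides and is killed by~$\Phi$.

\begin{corollary}
\label{cor:realize}
Let~$S\in\cD$ be small and let~$J\in\Db(B)$ be a torsion complex with~$[J]=0$ in~$\fm$. Then there is a modification~$\cD'$ satisfying Proposition~\textup{\ref{prop:realize}\ref{it:untouched}}, and there are null objects~$Q,T\in\cD'$, orthogonal to~$\cD_I$ on both sides, such that~$\cH(Q,T)\cong J$.
\end{corollary}

\begin{proof}
Apply the proposition with~$\cJ$ the category of all torsion objects of~$\Db(B)$, and let~$Q$ corepresent~$\Phi$. It is an iterated extension of objects~$\pi^*Q_a\otimes V^\vee$, so it is null. For~$F\in\cD_I$ we have~$\cH(Q,F)=0$. The subcategory~$\cD_I$ is preserved by~$\bS_\cD$ by Definition~\ref{def:reserve}\ref{it:r2}, so also~$\cH(F,Q)^\vee\cong\Phi(\bS_{\cD'}\pi^*F)\cong\Phi(\pi^!\bS_\cD F)=0$.
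\end{proof}

\subsection{Making an object exceptional}

We call~$X_0,\dots,X_m$ a {\sf small unimodular} collection if the~$X_i$ are small and the objects~$T$ in Definition~\ref{def:unimodular} can be chosen small. If~$\pi$ is a modification, the objects~$\pi^*X_i$ again form such a collection, since~$\chi(\pi^*X_i,T')=\chi(X_i,\pi T')$ and~$\pi$ is essentially surjective. Below we always transport~$X_0,\dots,X_{m-1}$ in this way. The last object~$X=X_m$ will be replaced by other objects with the same restriction to~$U$.

For any object~$F$ put~$\overline\cH(F)\coloneqq\Cone(\cO_B\to\cH(F,F))$. If~$X$ is exceptional over~$U$, we define its {\sf defect} as
\begin{equation*}
\delta(X)\coloneqq[\overline\cH(X)]\in\fm.
\end{equation*}

\begin{proposition}
\label{prop:class}
Let~$X_0,\dots,X_m$ be a small unimodular collection, $m\ge1$, such that~$X=X_m$ is exceptional over~$U$. Some modification of~$\cD$ contains a small unimodular collection with the same restriction to~$U$ whose last object has defect zero.
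\end{proposition}

\begin{proof}
Choose~$V\in\Db(B)$ so that for~$A=X_0\oplus(X\otimes V)$ the class~$c=[\cH(A,X)]\in\rK_0(B)$ has rank one. By unimodularity there is a small torsion object~$Y$ with
\begin{equation*}
\chi(A,Y)=0\qquad\text{and}\qquad\chi(X,Y)=c^{-1}\delta(X).
\end{equation*}
Apply Corollary~\ref{cor:realize} to~$J=\cH(A,Y)$ and~$S=A\oplus X\oplus Y$, and pass to~$\cD''=\cD'\{A,Q\}$. Let~$\widetilde Y=(Y\oplus T,\beta)$, where~$\beta$ is the isomorphism
\begin{equation*}
\cH(A,Y\oplus T)=J\cong\cH(Q,Y\oplus T),
\end{equation*}
and let~$X'=(X,0)$. By~\eqref{eq:hom} and~\eqref{eq:arrow} we have~$[X']=[\pi^*X]$, $[\widetilde A]=[\pi^*A]$, and
\begin{gather*}
\cH(\widetilde A,\widetilde Y)=0,\qquad
\cH(\widetilde A,X')\cong\cH(A,X),\\
\cH(X',X')\cong\cH(X,X),\qquad
\chi(X',\widetilde Y)=\chi(X,Y).
\end{gather*}
Hence the functor~$N=\widetilde Y\otimes\cH(\widetilde A,-)$ defines an elementary modification~$\cD''\langle\id\to N\rangle$. For its object~$X''=(X',0)$ formula~\eqref{eq:hom} gives
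\begin{equation*}
\delta(X'')=\delta(X)-c\cdot\chi(X,Y)=0.
\end{equation*}
The same formula shows that~$\chi(X'',-)$ is the pullback of the function~$\chi(X,-)-w\cdot\chi(A,-)$, where~$w\in\rK_0(B)$ is the image of~$\chi(X,Y)$. Since~$w$ is nilpotent, this is an invertible linear change of the functions~$\chi(X_i,-)$. So the new collection is small unimodular.
\end{proof}

\begin{proposition}
\label{prop:exceptional}
Let~$X\in\cD$ be small and exceptional over~$U$, with~$\delta(X)=0$. Then there are a modification~$\pi\colon\cD'\to\cD$ and a small exceptional object~$Z\in\cD'$ such that~$\pi Z\vert_U\cong X\vert_U$ and~$\chi(Z,-)=\chi(X,\pi(-))$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We reduce to the case where there is a morphism~$s\colon X\to M$ such that
\begin{equation}
\label{eq:s}
\cH(X,M)=\cO_B\cdot s\qquad\text{and}\qquad\text{$\Fib(s)$ is null.}
\end{equation}
Apply Corollary~\ref{cor:realize} to~$J=\overline\cH(X)$ and~$S=X$, and pass to~$\cD'\{X,Q\}$. Let~$M=(X\oplus T,\beta)$, where~$\beta$ is the projection~$\cH(X,X)\to\overline\cH(X)\cong\cH(Q,T)$. Then~$\cH(\widetilde X,M)\cong\Fib(\beta)\cong\cO_B$. Let~$s$ be the generator that corresponds to~$\id_X$. The composition
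\begin{equation*}
\pi^*X\to\widetilde X\xrightarrow{\ s\ }M\to(X,0),
\end{equation*}
where the last arrow is the projection, is the map in the second triangle of~\eqref{eq:arrow}. The fibers of this composition and of its first arrow are null by~\eqref{eq:arrow}, and the fiber of its last arrow is null by~\eqref{eq:null}. By the octahedral axiom, $\Fib(s)$ is null. Since~$\widetilde X$ differs from~$\pi^*X$ by a null object, we may replace~$(\cD,X)$ by~$(\cD'\{X,Q\},\widetilde X)$.

\emph{Step 2.} Assume~\eqref{eq:s} and put~$J=\Fib(s)$. The relation~$[J]=0$ involves finitely many objects. So it holds in the Grothendieck group of the thick $B$-linear subcategory~$\cJ$ generated by a single small torsion object~$S_0$. Apply Proposition~\ref{prop:realize} with~$\cV=\cD$ and~$S=X\oplus M\oplus S_0$. We obtain~$\cD'$, $T$, and~$\Phi$. Since~$\cJ\subset\cD_I\subset\cD'$, we can view~$\Phi$ as an endofunctor of~$\cD'$. By the Yoneda lemma, the connecting morphism~$M[-1]\to J\cong\Phi(T)$ defines a morphism of functors, and we put
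\begin{equation*}
N\coloneqq\Cone\Big(M[-1]\otimes\cH(T,-)\to\Phi\Big).
\end{equation*}
This functor vanishes over~$U$ and kills~$\cD_I$. Its values lie in the thick $B$-linear subcategory of~$\cD_I$ generated by the small object~$S$. Therefore, $\cD'\langle\id\to N\rangle$ is an elementary modification.

The unit~$\cO_B\to\cH(T,T)$ induces a morphism of distinguished triangles
\begin{equation*}
\begin{array}{ccccc}
J&\longrightarrow&X&\xrightarrow{\ s\ }&M\\[2pt]
\big\Vert&&\big\downarrow{\scriptstyle\beta}&&\big\downarrow\\[2pt]
J&\longrightarrow&N(T)&\xrightarrow{\ q\ }&M\otimes\cH(T,T).
\end{array}
\end{equation*}
Thus~$\Cone(\beta)\cong M\otimes\overline\cH(T)$. By~\eqref{eq:s} we obtain a distinguished triangle
\begin{equation}
\label{eq:beta}
\cH(X,X)\xrightarrow{\ \beta\ }\cH(X,N(T))\xrightarrow{\ q\ }\overline\cH(T).
\end{equation}
Consider~$Z=(X\oplus T,\beta)\in\cD'\langle\id\to N\rangle$, where~$\beta$ is extended by zero on~$T$. We have~$N(X)=0$, and~$T$ is orthogonal to~$X$ and to~$N(T)$. Hence~\eqref{eq:hom} takes the form
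\begin{equation*}
\cH(Z,Z)\cong\Fib\Big(\cH(X,X)\oplus\cH(T,T)\xrightarrow{\ (\xi,\eta)\,\mapsto\,\beta\circ\xi-N(\eta)\circ\beta\ }\cH(X,N(T))\Big).
\end{equation*}
By naturality of~$q$ we have~$q\circ N(\eta)\circ\beta=s\otimes\eta$. Cancelling the first summand by means of~\eqref{eq:beta}, we are left with the canonical projection, up to sign:
\begin{equation*}
\cH(Z,Z)\cong\Fib\big(\cH(T,T)\to\overline\cH(T)\big)\cong\cO_B.
\end{equation*}
So~$Z$ is exceptional. It is small and agrees with~$X$ over~$U$. Finally, $T$ is null, and by Proposition~\ref{prop:realize}\ref{it:shape} so are all values of~$N$. Hence~\eqref{eq:hom} gives~$\chi(Z,-)=\chi(X,\pi(-))$.
\end{proof}

\begin{remark}
Let~$X$ and~$T$ be the structure sheaves of points~$x_1\in C_1$ and~$x_2\in C_2$ on two curves, let~$M=\cO_{C_1}[1]$, and let~$\Phi=\cO_{C_1}(x_1)\otimes\mathrm{H}^\bullet(C_2,-)$. Then the kernel of the functor~$N$ of Step~2 is a twist of the ideal sheaf of~$(x_1,x_2)$, and~$Z$ is the exotic exceptional object of~\cite[Theorem~4.5]{AK}.
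\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cancellation}}]
Replace~$\cD$ by the product~$\cD\times\cB$, where~$\cB$ is given by Proposition~\ref{prop:reserve}, and append the small objects of that proposition to the collection. This does not change~$\cA$. The reserve of~$\cB$ is a reserve of the product, and all objects of~$\cD$ are small. For the appended objects the matrix~$([\cH(X_i,X_j)])$ is invertible over~$\rK_0(B)$, because its matrix of ranks is unitriangular. Using the objects~$X_j\otimes V$ with~$V$ torsion, we see that the enlarged collection is small unimodular.

It remains to treat a small unimodular collection in a category with a reserve. We use induction on~$m$, the case~$m=0$ being trivial. By Propositions~\ref{prop:class} and~\ref{prop:exceptional}, after a modification we may assume that~$X_m$ is exceptional over~$B$. The category~$X_m^\perp$ is smooth and proper and contains all but finitely many~$Q_a$, which form a reserve in it.

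The projection~$F\mapsto\Cone(X_m\otimes\cH(X_m,F)\to F)$ to~$X_m^\perp$ preserves small objects. It does not change~$X_1,\dots,X_{m-1}$ over~$U$, and it does not change the class of a small torsion object~$T$ with~$\chi(X_m,T)=0$. Therefore, the projections of~$X_0,\dots,X_{m-1}$ form a small unimodular collection in~$X_m^\perp$, and the induction hypothesis applies. The required functor~$\cD'\to\cD$ is the composition of all the embeddings and forgetful functors with the projection~$\cD\times\cB\to\cD$.
\end{proof}

\section{Families of curves of compact type}
\label{sec:moduli}

\subsection{Existence of models}

Combining the last two sections, we obtain the main theorem.

\begin{theorem}
\label{thm:main}
Let~$f\colon\cC\to B$ be an ordered compact type family over a regular separated noetherian scheme. Then there is a category~$\cD$, smooth and proper over~$B$, with a functor~$\pi\colon\cD\to\Db(\cC)$ which is an equivalence over~$U$. There is also a category~$\cD^+$, smooth and proper over~$B$, with~$\cD^+_U\simeq\Db(\cC_U)[\cO_{\cC_U}]$. In particular,
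\begin{equation*}
\cD_b\simeq\Db(\cC_b)\qquad\text{and}\qquad\cD^+_b\simeq\Db(\cO,\cC_b)\qquad\text{for all~$b\in U$.}
\end{equation*}
\end{theorem}

\begin{proof}
We may assume that~$B$ is connected and~$\Delta$ is nonempty. By Theorem~\ref{thm:stable} and Lemma~\ref{lem:unimodular}, we can apply Theorem~\ref{thm:cancellation} to the category~$\cP^\perp$ and the collection~$\Pi X_0,\dots,\Pi X_m$. By~\eqref{eq:sod} we have~$\cA=\Db(\cC_U)$. This gives~$\cD$ and the functor~$\pi\colon\cD\to\cP^\perp\to\Db(\cC)$. Let~$G\in\cD$ corepresent~$f_*\pi$. Then~$G$ restricts to~$\cO_{\cC_U}$, and we take~$\cD^+=\cD[G]$.
\end{proof}

Now let~$g\ge2$ and~$\ell\ge3$. A level~$\ell$ structure on a stable curve~$C$ of compact type is an isomorphism~$\Pic^0(C)[\ell]\cong(\ZZ/\ell)^{2g}$. Such curves have no nontrivial automorphisms, by~\cite[Theorem~1.13]{DM69} and Serre's lemma. Hence their moduli stack~$M_g^\ct[\ell]$ is a quasiprojective scheme over~$\ZZ[1/\ell]$. It is finite and \'etale over~$\cM_g^\ct\otimes\ZZ[1/\ell]$.

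\begin{lemma}
\label{lem:level}
The universal curve over~$B=M_g^\ct[\ell]$ has the structure of an ordered compact type family.
\end{lemma}

\begin{proof}
By~\cite[\S1]{DM69}, both~$B$ and the universal curve are smooth over~$\ZZ[1/\ell]$. \'Etale locally at a node the family has the equation~$xy=t$, where~$t$ is a coordinate on~$B$.

Each node of a geometric fiber divides it into two {\sf sides}. To a side~$\Sigma$ we attach the subgroup~$H(\Sigma)=\Pic^0(\Sigma)[\ell]\subset(\ZZ/\ell)^{2g}$. For any two sides in the same fiber,
\begin{equation}
\label{eq:sides}
\Sigma\subset\widetilde\Sigma\quad\Longleftrightarrow\quad H(\Sigma)\subset H(\widetilde\Sigma).
\end{equation}
Indeed, if~$\Sigma\not\subset\widetilde\Sigma$, the components of~$\Sigma$ that are not contained in~$\widetilde\Sigma$ form a connected curve meeting the rest of the fiber in at most two points. By stability it has positive genus.

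Label each node by the unordered pair of subgroups attached to its sides. The label is locally constant on the scheme of nodes, and by~\eqref{eq:sides} different nodes of a fiber have different labels. Enumerate the labels that occur as~$\{H_k,H'_k\}$, so that~$|H_k|\le|H'_k|$ and~$|H_1|\le|H_2|\le\cdots$. The scheme of nodes with the $k$-th label is finite and unramified over~$B$, and its map to~$B$ is injective on geometric points. So it is identified with a regular divisor~$\Delta_k\subset B$. Over~$\Delta_k$ the two sides are distinguished by their subgroups, hence they form flat families~$\Sigma_k$ and~$\Sigma'_k$.

Let~$j<k$ and consider a geometric point of~$\Delta_j\cap\Delta_k$. One side of the $j$-th node is strictly contained in a side of the $k$-th node. It cannot be~$\Sigma'_j$, since then~$\Sigma_j$ would strictly contain a side of the $k$-th node, and we would have~$|H_j|>|H_k|$. So it is~$\Sigma_j$, and it does not contain the $k$-th node. By~\eqref{eq:sides} it lies in~$\Sigma_k$ if~$H_j\subset H_k$, and in~$\Sigma'_k$ otherwise. This alternative does not depend on the point, which proves the second condition of Definition~\ref{def:ordered}.
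\end{proof}

\begin{corollary}
\label{cor:level}
For~$g\ge2$ and~$\ell\ge3$, the derived category of the universal smooth curve and its augmentation extend to smooth and proper categories over~$M_g^\ct[\ell]$.

Consequently, for any family of stable curves of compact type over a noetherian $\ZZ[1/\ell]$-scheme~$S$, there is a finite \'etale cover~$S'\to S$ such that the derived categories of the smooth fibers, and their augmentations, extend to smooth and proper families over~$S'$.
\end{corollary}

\begin{proof}
The first part follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:level}. For the second, let~$S'$ be the scheme of level structures and pull back along~$S'\to M_g^\ct[\ell]$.
\end{proof}

\subsection{An obstruction on the moduli stack}

By a smooth and proper family of categories over a stack we mean a system of smooth and proper $R$-linear categories, indexed functorially by the $R$-points of the stack and compatible with base change. In particular, the automorphism group of an $R$-point acts on the corresponding category.

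\begin{theorem}
\label{thm:obstruction}
Let~$g\ge2$ be even and let~$\kk$ be a field of characteristic different from~$2$. Neither the family~$\Db(C)$ nor the family~$\Db(\cO,C)$ over~$\cM_{g,\kk}$ extends to a smooth and proper family over~$\cM^\ct_{g,\kk}$. They do not even extend over the open substack of curves of compact type with at most one node.
\end{theorem}

\begin{proof}
We may assume that~$\kk$ is algebraically closed. Let~$R=\kk[[t]]$, $K=\kk((t))$, and~$L=K(\sqrt t)$. Take a smooth curve~$\Gamma$ of genus~$g/2$ and a point~$x\in\Gamma$ with a local parameter~$z$. Let~$D\subset\Gamma_R$ be the divisor of degree~$2$ given by~$z^2=t$ in the formal neighborhood of~$x$. The square root~$\cO(x)$ of~$\cO(2x)$ lifts to a square root of~$\cO(D)$, so there is a double cover~$\cC\to\Gamma_R$ branched along~$D$. Its generic fiber is smooth of genus~$g$. Its special fiber consists of two copies of~$\Gamma$ meeting at~$x$.

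An extension of either family would give a smooth and proper $R$-linear category~$\cD$ with an action of the covering group~$G=\ZZ/2$, which over~$K$ is the geometric action. The forgetful functor from the equivariant category~$\cD^G$ to~$\cD$ has induction as a two-sided adjoint. Since~$2$ is invertible, the identity of~$\cD^G$ is a direct summand of their composition. It follows that~$\cD^G$ is smooth and proper over~$R$ and that its generic fiber is~$(\cD_K)^G$.

Hochschild homology is a symmetric monoidal functor and is invariant under passing to the opposite category. Therefore, $\HH_\bullet(\cD^G/R)$ is a perfect complex on which the Mukai pairing is perfect. Its degree zero homology modulo torsion is then a unimodular lattice in~$\HH_0((\cD_K)^G)$. Hence the Gram determinant of the Mukai pairing has \emph{even} valuation in any $K$-basis of this space.

On the other hand, $[\cC_K/G]$ is the square root stack of~$\Gamma_K$ along~$D_K=\Spec L$. By~\cite[Theorem~4.7]{BLS16} we have
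\begin{equation*}
\Db(\cC_K)^G=\langle\Db(L),\Db(\Gamma_K)\rangle.
\end{equation*}
In the augmented case there are two more exceptional objects, both defined over~$K$. After base change to~$L$, the first component is generated by two orthogonal exceptional objects~$S_+$ and~$S_-$, which are exchanged by the Galois group.

Consider the Chern characters of~$S_+$, $S_-$, $\cO_\Gamma$, $\cO_x$, and of the additional exceptional objects, if any. Their number is the dimension of~$\HH_0$. By the Riemann--Roch theorem~\cite{Sh13} their Gram matrix is the Euler matrix, which has determinant~$1$. So they form a basis over~$L$. Replacing the first two by the Galois invariant elements
\begin{equation*}
\mathrm{ch}(S_+)+\mathrm{ch}(S_-)\qquad\text{and}\qquad\sqrt t\,\big(\mathrm{ch}(S_+)-\mathrm{ch}(S_-)\big),
\end{equation*}
we get a basis over~$K$ with Gram determinant~$4t$. Its valuation is odd, a contradiction.
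\end{proof}

\begin{remark}
The obstruction comes from an involution that exchanges the two sides of a node. Both the construction of~\cite{AK} and Definition~\ref{def:ordered} single out one of the sides, and the proof shows that no construction can treat them symmetrically. For odd~$g$ there is no such involution. Our construction also uses an ordering of the nodes, so it does not decide whether a model over the stack~$\cM_g^\ct$ exists in that case.
\end{remark}

\end{document}
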